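\documentclass[a4paper,11pt]{amsart}
\usepackage[british]{babel}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=black,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{question}{Question}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ress}{r_{\mathrm{ess}}}
\newcommand{\Linf}{\Lambda^{\inf}}
\newcommand{\Lsup}{\Lambda^{\sup}}
\newcommand{\Lunif}{\Lambda^{\mathrm{unif}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tA}{\mathtt{A}}
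\newcommand{\tL}{\mathtt{L}}
\newcommand{\tR}{\mathtt{R}}
\newcommand{\tZ}{\mathtt{Z}}
\newcommand{\tO}{\mathtt{0}}
\newcommand{\tI}{\mathtt{1}}
\newcommand{\sa}{\mathbf{a}}
\newcommand{\sq}{\mathbf{q}}
\newcommand{\sr}{\mathbf{r}}

\title[Essential spectrum without the $L^\infty$ bound]{Discontinuities and essential spectrum without the $L^\infty$ bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Butterley, Canestrari and Jain gave a lower bound for the essential spectral radius of the transfer operator of a non-Markov interval map on any Banach space whose norm dominates \(L^\infty\). They suspected that this restriction could be removed. We show that it cannot: there are piecewise affine expanding maps for which their bound is close to \(1\), while the radius is close to \(0\) on a subspace of \(L^p\), for any \(p<\infty\).
For smooth expanding non-Markov maps with positive weight we nevertheless prove a sharp positive lower bound on every space on which integration against smooth functions is continuous. We determine the optimal radius exactly for constant weights and for slowly recurrent discontinuities and, under the \(L^\infty\) bound, for all smooth expanding maps.
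\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The isolated eigenvalues of a transfer operator describe correlations up to an error governed by the essential spectral radius. This radius depends on the Banach space and one would like to know how far it can be lowered. For smooth expanding Markov maps it tends to zero as the observables become smoother~\cite{CI91}. For piecewise monotone interval maps the traditional space is \(\operatorname{BV}\), where the radius is known exactly~\cite{Keller84}.

Butterley, Canestrari \& Jain~\cite{BCJ23} discovered that a discontinuity with an infinite orbit is an obstruction. Let \(\Linf\) and \(\Lsup\) be the lower and upper exponential rates of the weight along such orbits. They proved that the essential spectral radius is at least \(\Linf\) whenever the norm dominates the \(L^\infty\) norm. For smooth expanding maps they also built spaces on which it is at most \(\Lsup+\epsilon\).

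The restriction on the norm excludes spaces of unbounded functions, such as those in~\cite{Thomine11}, and spaces of distributions. It was suspected in \cite[\S2]{BCJ23} to be unnecessary. The same belief is expressed by Butterley, Canestrari \& Castorrini~\cite{BCC23}, who treat maps of surfaces and norms which dominate \(L^\infty\) or \(\operatorname{BV}\). Butterley \& Smania~\cite{BS25} reach unbounded observables by another route. They consider maps which preserve Lebesgue measure and subspaces of \(L^1\) which contain the indicator function of every interval, with control on its norm. Their bounds come from the size of the space and hold for Markov maps too. This leaves the following.

\begin{question}
Does the lower bound of~\cite{BCJ23} hold on every Banach space which contains the smooth observables and on which the transfer operator is bounded?
\end{question}

The answer is no. In Theorem~\ref{thm:example} we construct piecewise affine expanding maps for which the bound fails by an arbitrarily large factor, for the SRB weight and on subspaces of \(L^p\) with \(p\) as large as we please. In these examples each jump created by a discontinuity is accompanied by an opposite jump extremely close to it. By the time the two have moved apart their size has become very small. One may then wonder whether the obstruction was only an effect of the norm.

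\begin{question}
Without the \(L^\infty\) bound, does a discontinuity with an infinite orbit still force the essential spectral radius to be positive?
\end{question}

Theorem~\ref{thm:weak} shows that it does, for smooth expanding maps with positive weight, and gives a bound which the examples attain. It also recovers the full bound \(\Lsup\) when the weight is constant or the discontinuity is slowly recurrent. The theorem concerns the correlations of smooth observables themselves, so it limits every description in terms of resonances, however that description is obtained. Finally, Theorem~\ref{thm:bounded} replaces \(\Linf\) by \(\Lsup\) in the original setting. This closes the gap between the lower and upper bounds of~\cite{BCJ23}.

The idea of following a jump along the orbit of a discontinuity is taken from~\cite{BCJ23}. We also use record times in the manner of Pliss~\cite{Pliss72}, kneading sequences~\cite{MT88}, a version of Hofbauer's Markov diagram~\cite{Hofbauer86}, and Keller's idea of placing a weighted Banach space on such a diagram~\cite{Keller89}.

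\section{Results}
\label{sec:results}

Throughout, \(T:[0,1]\to[0,1]\) is \emph{piecewise monotone}: there is a finite set \(\Gamma\supseteq\{0,1\}\) such that \(T\) is continuous and strictly monotone on each component of \([0,1]\setminus\Gamma\). The set of these components is \(\Omega\). The weight \(\varphi\) is complex valued and extends continuously to the closure of each \(\omega\in\Omega\). We write \(\varphi_n=\prod_{k=0}^{n-1}\varphi\circ T^k\) and
\[
    \cL h=\sum_{\omega\in\Omega}(\varphi h)\circ (T|_\omega)^{-1}\cdot\one_{T\omega}.
\]
Let \(\cC^\infty(\cI)\) be the space of functions which extend smoothly to the closure of each \(\omega\in\Omega\), and let \(\fA\) be the linear span of \(\bigcup_{n\geq0}\cL^n\cC^\infty(\cI)\). Functions which agree almost everywhere are identified.

By taking limits we let \(T\) and \(\varphi\) act on one-sided points \(x^{\pm}\). The \(2\#\Omega\) one-sided points which lie over \(\Gamma\) form the set \(\partial\Omega\). As in~\cite{BCJ23}, \(a\in\partial\Omega\) is a \emph{non-trivial discontinuity} if its orbit is infinite, and \(T\) is \emph{Markov} if there is no such point. We set\footnote{The products in \cite{BCJ23} omit the factor \(\varphi(a)\). This makes no difference unless \(\varphi(a)=0\), and then \(a\) creates no jump.}
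\[
    \Linf(a)=\liminf_{n\to\infty}\abs{\varphi_n(a)}^{1/n},\qquad
    \Lsup(a)=\limsup_{n\to\infty}\abs{\varphi_n(a)}^{1/n},
\]
\[
    \Lunif(a)=\lim_{n\to\infty}\ \inf_{k\geq0}\abs{\varphi_n(T^ka)}^{1/n}.
\]
The last limit exists by supermultiplicativity, and
\[
    \inf\abs{\varphi}\leq\Lunif(a)\leq\Linf(a)\leq\Lsup(a).
\]
Let \(\Lsup(T,\varphi)\) be the maximum of \(\Lsup(a)\) over the non-trivial discontinuities, or zero if \(T\) is Markov.

We call a Banach space \(\fB\) \emph{admissible} if
\begin{enumerate}
    \item \(\fA\subseteq\fB\);
    \item \(\cL|_{\fA}\) extends to a bounded operator on \(\fB\);
    \item for each \(g\in\cC^\infty([0,1])\) there is \(C_g\) such that \(\abs{\int gh}\leq C_g\norm{h}_{\fB}\) for all \(h\in\fA\).
\end{enumerate}
The third condition is just what is needed to deduce anything about correlations from the spectrum. The essential spectral radius of \(\cL\) on \(\fB\) is written \(\ress(\fB)\). We say that \(\fB\) \emph{bounds \(L^\infty\)} if \(\norm{h}_{L^\infty}\leq C\norm{h}_{\fB}\) for all \(h\in\fA\).\footnote{In \cite{BCJ23} this inequality is stated on \(\bigcup_n\cL^n\cC^\infty(\cI)\) and used on its span.}

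\begin{theorem}
\label{thm:bounded}
If \(\fB\) is admissible and bounds \(L^\infty\), then \(\ress(\fB)\geq\Lsup(T,\varphi)\).
\end{theorem}

\noindent
The short proof is given in Section~\ref{sec:bounded}.

For general spaces we work directly with correlations. Let \(\cR(T,\varphi)\) be the infimum of the \(\rho>0\) for which there is a monic polynomial \(Q\) such that
\begin{equation}
    \label{eq:precision}
    \int g\cdot Q(\cL)\cL^n h=O(\rho^n)
    \quad\text{for all } g\in\cC^\infty([0,1]),\ h\in\cC^\infty(\cI).
\end{equation}
Such a polynomial exists whenever the correlations have an expansion
\[
    \int g\cdot\cL^nh=\sum_{i,k}c_{i,k}(g,h)\,n^k\lambda_i^n+O(\rho^n)
\]
over a finite set of pairs \((\lambda_i,k)\) which does not depend on \(g,h\). Thus \(\cR\) limits the precision of any description by resonances. By Lemma~\ref{lem:poly},
\begin{equation}
    \label{eq:R-ress}
    \ress(\fB)\geq\cR(T,\varphi)\quad\text{for every admissible }\fB.
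\end{equation}

We say that \((T,\varphi)\) is \emph{smooth expanding} if \(T\) and \(\varphi\) belong to \(\cC^\infty(\cI)\), \(\inf\abs{T'}>1\) and \(\inf\abs{\varphi}>0\). A non-trivial discontinuity \(a\) is \emph{slowly recurrent} if \(\frac1n\log\dist(T^na,\Gamma)\to0\).

\begin{theorem}
\label{thm:weak}
Let \((T,\varphi)\) be smooth expanding and let \(a\) be a non-trivial discontinuity.
\begin{enumerate}
    \item[(a)] If \(a\) is slowly recurrent, then \(\cR(T,\varphi)\geq\Lsup(a)\).
    \item[(b)] If \(\varphi>0\), then \(\cR(T,\varphi)\geq\Lunif(a)\geq\inf\varphi>0\).
\end{enumerate}
The same bounds hold for \(\ress(\fB)\) on every admissible space \(\fB\).
\end{theorem}

\noindent
This is proved in Section~\ref{sec:weak}, using the estimates of Section~\ref{sec:distortion}.

In the other direction, \cite[Theorem 3]{BCJ23} shows that, if \((T,\varphi)\) is smooth expanding and \(\rho>\Lsup(T,\varphi)\), there is an admissible space which bounds \(L^\infty\) and has \(\ress\leq\rho\). Combining this with the two theorems gives exact values.

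\begin{corollary}
Let \((T,\varphi)\) be smooth expanding.
\begin{enumerate}
    \item The infimum of \(\ress\) over admissible spaces which bound \(L^\infty\) equals \(\Lsup(T,\varphi)\).
    \item If \(\varphi\) is a positive constant, or if \(\Lsup(T,\varphi)\) is attained at a slowly recurrent discontinuity, then the infimum over all admissible spaces and \(\cR(T,\varphi)\) also equal \(\Lsup(T,\varphi)\).
    \item If \(\varphi>0\), the infimum over all admissible spaces is zero if and only if \(T\) is Markov.
\end{enumerate}
\end{corollary}

For instance, take the SRB weight for a non-Markov \(\beta\)-transformation, or for a non-Markov tent map of slope \(\beta>1\). No admissible space gives a radius below \(1/\beta\), and correlations have no expansion in resonances with an error \(O(\rho^n)\), \(\rho<1/\beta\).

The last theorem shows that \(\Lunif\) cannot be replaced by \(\Linf\) in part (b). It also shows that slow recurrence cannot be omitted in part (a), and that \(L^\infty\) cannot be replaced by any other \(L^p\) in Theorem~\ref{thm:bounded}.

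\begin{theorem}
\label{thm:example}
For each \(S\geq10\) there is a piecewise affine expanding map \(T\) with a non-trivial discontinuity \(a\) such that, for \(\varphi=1/\abs{T'}\),
\[
    \Linf(a)>1-\frac8S,\qquad \Lunif(a)=\cR(T,\varphi)=\frac1S .
\]
For every \(p\in[1,\infty)\) and every \(\rho>1/S\) there is an admissible space \(\fB\), continuously embedded in \(L^p\), with \(\ress(\fB)\leq\rho\).
\end{theorem}

\noindent
The map is constructed in Section~\ref{sec:example} and the spaces in Section~\ref{sec:space}.

\begin{remark}[What is not settled]
For a smooth expanding non-Markov map with positive weight we obtain
\[
    \max_a\Lunif(a)\leq\cR(T,\varphi)\leq\Lsup(T,\varphi).
\]
Either inequality can be an equality while the other is strict only if the two ends differ, and Theorem~\ref{thm:example} shows that the lower end is then sometimes the truth. We do not have a formula for \(\cR\) which covers every such map. We also do not know whether positivity is needed in Theorem~\ref{thm:weak}(b). Unlike Theorem~\ref{thm:bounded}, both parts of Theorem~\ref{thm:weak} use smoothness and expansion.
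\end{remark}

\section{Lower bound for bounded observables}
\label{sec:bounded}

In this section we prove Theorem~\ref{thm:bounded}. Fix a non-trivial discontinuity \(a\) with \(\Lsup(a)>0\), so that \(\varphi\) does not vanish on its orbit. The orbit meets \(\Gamma\) only finitely often. Replacing \(a\) by the last visit, we may assume that
\begin{equation}
    \label{eq:last-visit}
    \text{the points \(T^na\), \(n\geq1\), are distinct and lie outside \(\Gamma\).}
\end{equation}
For \(f\in\fA\) and \(x\in(0,1)\) let \([f](x)=f(x^+)-f(x^-)\).

\begin{lemma}
\label{lem:top-jump}
There are \(b\in\partial\Omega\) with \(\Lsup(b)=\Lsup(a)\) and \(h\in\cC^\infty(\cI)\) such that, for all \(n\geq1\),
\[
    [\cL^nh](T^nb)=\pm\varphi_n(b),\qquad [\cL^mh](T^nb)=0\quad(0\leq m<n).
\]
\end{lemma}

\begin{proof}
By the definition of \(\cL\),
\[
    [\cL f](x)=\sum_{y\notin\Gamma,\ Ty=x}\pm\varphi(y)[f](y)+\sum_{b'\in\partial\Omega,\ Tb'=x}\pm\varphi(b')f(b').
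\]
A function \(h\in\cC^\infty(\cI)\) has no jumps outside \(\Gamma\), so iteration gives
\begin{equation}
    \label{eq:jumps}
    [\cL^mh](x)=\sum_{(j,b')}\pm\varphi_j(b')\,(\cL^{m-j}h)(b').
\end{equation}
Here the sum is over \(1\leq j\leq m\) and \(b'\in\partial\Omega\) such that \(T^jb'=x\) and \(T^ib'\notin\Gamma\) for \(0<i<j\).

Consider the \(b'\in\partial\Omega\) whose orbits never return to \(\Gamma\), avoid the zeros of \(\varphi\) and merge with the orbit of \(a\). The point \(a\) is one of them. Each has a unique integer \(e(b')\) such that \(T^jb'=T^{j+e(b')}a\) for large \(j\). Choose \(b\) among them with \(e(b)\) maximal. Choose \(h\) equal to \(1\) at \(b\) and to \(0\) at the other points of \(\partial\Omega\).

If \((j,b')\) gives a non-zero term in~\eqref{eq:jumps} with \(x=T^nb\), then \(b'\) is one of the points just considered and \(j+e(b')=n+e(b)\). Hence \(j\geq n\). There is therefore no such term when \(m<n\), and the only one when \(m=n\) is \(\pm\varphi_n(b)\).
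\end{proof}

Let \(\rho>\ress(\fB)\). Lemma~\ref{lem:poly} gives a monic polynomial \(Q\), of degree \(d\) say, with \(\norm{Q(\cL)\cL^n}_{\fB}\leq C\rho^n\). For \(n>d\), the lemma above and the \(L^\infty\) bound imply that
\[
    \abs{\varphi_n(b)}=\bigl\lvert[Q(\cL)\cL^{n-d}h](T^nb)\bigr\rvert\leq2\norm{Q(\cL)\cL^{n-d}h}_{L^\infty}\leq C\rho^n.
\]
Thus \(\Lsup(a)\leq\rho\), which proves Theorem~\ref{thm:bounded}.

\section{Lower bound for general observables}
\label{sec:weak}

Here we prove Theorem~\ref{thm:weak}. A smooth test function cannot detect a single jump, so the previous argument is not available. Instead we show that~\eqref{eq:precision} extends to certain functions carried by very short intervals. A suitable test function does not see the iterates of such a function for a long time, and then sees them with a large weight. This is incompatible with an approximate linear recurrence.

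Fix \(\rho\) and \(Q\), of degree \(d\geq1\), satisfying~\eqref{eq:precision}. We may again assume~\eqref{eq:last-visit}. Write \(a_n=T^na\) and \(W_n=\varphi_n(a)\). Let \(\Delta_m\subset[0,1]\) be the set of points underlying \(\bigcup_{k\leq m}T^k\partial\Omega\), so \(\#\Delta_m\leq2(m+1)\#\Omega\). Fix \(\kappa<1\) and \(M\geq2\) such that
\[
    \kappa^{-1}<\inf\abs{T'},\qquad \sup\abs{T'}\leq M,\qquad \#\Omega\cdot\sup\abs{\varphi}\leq M.
\]

\subsection{Step functions}

The bilinear forms \(\rho^{-n}\int g\cdot Q(\cL)\cL^nh\) are continuous and pointwise bounded on a product of two Fr\'echet spaces. By the Banach--Steinhaus theorem they are all bounded by \(C\norm{g}_{\cC^s}\norm{h}_{\cC^s(\cI)}\), for some \(C\) and \(s\). For \(f\in L^\infty\) define
\[
    \norm{f}_*=\sup\Bigl\{\rho^{-n}\Bigl\lvert\int g\cdot Q(\cL)\cL^nf\Bigr\rvert : n\geq0,\ \norm{g}_{\cC^s}\leq1\Bigr\}\in[0,\infty].
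\]
This is a seminorm, possibly infinite, and
\begin{equation}
    \label{eq:star}
    \norm{\cL f}_*\leq\rho\norm{f}_*,\qquad
    \norm{h}_*\leq C\norm{h}_{\cC^s(\cI)}\quad\text{for }h\in\cC^\infty(\cI).
\end{equation}

\begin{lemma}
\label{lem:recurrence}
There is \(A>1\) such that, whenever \(d\leq m_1\leq m\),
\[
    \Bigl\lvert\int g\,\cL^mf\Bigr\rvert\leq A^{m-m_1+1}\Bigl(\max_{m_1-d\leq j<m_1}\Bigl\lvert\int g\,\cL^jf\Bigr\rvert+\rho^m\norm{f}_*\norm{g}_{\cC^s}\Bigr).
\]
\end{lemma}

\begin{proof}
Let \(c_j=\int g\,\cL^jf\). Since \(Q\) is monic,
\[
    \abs{c_j}\leq C\max_{1\leq i\leq d}\abs{c_{j-i}}+\rho^{j-d}\norm{f}_*\norm{g}_{\cC^s}.
\]
Apply this for \(j=m_1,\ldots,m\).
\end{proof}

Let \(\omega_n\in\Omega\) be the interval containing \(a_n\). Let \(u_n\in\cC^\infty([0,1])\) be the function which Section~\ref{sec:distortion} associates to the word \(\omega_0\cdots\omega_{n-1}\). It has no zeros and is positive if \(\varphi\) is. Moreover \(u_0=1\), \(u_n(a_n)=W_n\), and
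\begin{equation}
    \label{eq:transport}
    \cL(u_n\one_I)=u_{n+1}\one_{TI}\quad\text{for every interval }I\subseteq\omega_n.
\end{equation}
By Lemma~\ref{lem:distortion}, \(u_n/W_n\) and \(W_n/u_n\) are bounded in each \(\cC^r\), uniformly in \(n\). Write \(\one_{>x}\) for the indicator function of \((x,1]\) and set
\[
    e_n=u_n\one_{>a_n}.
\]

\begin{lemma}
\label{lem:steps}
For all \(n\), \(\norm{e_n}_*\leq C\sum_{k=0}^n\abs{W_k}\rho^{n-k}\).
\end{lemma}

\begin{proof}
We first show that
\begin{equation}
    \label{eq:first-step}
    \norm{v\one_{>Tb}}_*\leq C\norm{v}_{\cC^s}\quad\text{for }b\in\partial\Omega,\ v\in\cC^\infty([0,1]).
\end{equation}
Let \(b\) be an end point of \(\omega\). Fix a smooth \(\chi\) on \(\overline\omega\) which equals \(1\) near \(b\) and \(0\) near the other end. Let \(h=\chi\cdot(v\circ T)/\varphi\) on \(\omega\) and \(h=0\) elsewhere. Then \(v\one_{>Tb}=\pm\cL h+v\tilde\chi\), where \(\tilde\chi\in\cC^\infty([0,1])\) does not depend on \(v\). So~\eqref{eq:first-step} follows from~\eqref{eq:star}.

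Now let \(b\) be the left end point of \(\omega_n\). By~\eqref{eq:transport},
\[
    \cL(u_n\one_{>b}-e_n)=\pm(u_{n+1}\one_{>Tb}-e_{n+1}).
\]
As \(u_n\one_{>b}\in\cC^\infty(\cI)\), we obtain \(\norm{e_{n+1}}_*\leq\rho\norm{e_n}_*+C\abs{W_n}\). Since \(e_0\in\cC^\infty(\cI)\), the lemma follows by induction.
\end{proof}

\subsection{Slow recurrence}

Suppose that \(a\) is slowly recurrent and, for a contradiction, that \(\rho<\theta<\Lsup(a)\). The sequence \(\xi(n)=\log\abs{W_n}-n\log\theta\) has increments bounded by some \(C_0\). Call \(n\) a \emph{\(\tau\)-record} if \(\xi(j)\leq\xi(n)+\tau\) for all \(j\leq n\). For such \(n\) and \(0\leq m\leq n\), the definition and Lemma~\ref{lem:steps} give
\begin{equation}
    \label{eq:record}
    \abs{W_{n-m}}\leq e^\tau\theta^{-m}\abs{W_n},\qquad
    \norm{e_{n-m}}_*\leq Ce^{\tau}\theta^{-m}\abs{W_n}.
\end{equation}

\begin{lemma}
\label{lem:window}
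For each \(\epsilon>0\) there is \(K\) with the following property. For arbitrarily large \(N\) there is \(n_0\in[N,KN]\) such that every integer in \([n_0,n_0+2N]\) is an \(\epsilon N\)-record.
\end{lemma}

\begin{proof}
There is \(c>0\) such that \(\xi(n)\geq cn\) for infinitely many \(n\). For these \(n\), the interval \([0,n]\) contains at least \(cn/C_0\) times which are \(0\)-records. Fix an integer \(q\geq\max(2,5C_0/\epsilon)\). For infinitely many \(i\), the \(0\)-records have density at least \(c/(C_0q)\) in \([0,q^i)\). Fix \(j\) such that \((1-1/q)^j<c/(C_0q)\).

Divide \([0,q^i)\) into \(q\) equal parts, divide each part in the same way, and so on, \(j\) times in all. If every divided interval had a part without \(0\)-records, their density would be at most \((1-1/q)^j\). So some interval, of length \(L\geq q^{i-j}\), has a \(0\)-record in each of its \(q\) parts. Every integer in it is within \(L/q\) of a \(0\)-record, and is therefore a \(C_0L/q\)-record. Take \(N=\lfloor L/4\rfloor\), let \(n_0-N\) be the left end of this interval, and take \(K=5q^j\).
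\end{proof}

In the rest of this subsection \(N\) and \(n_0\) are as in the lemma and \(N\) is large depending on \(\epsilon\). The constants \(C\), \(C_1\), \(\delta\) and \(\beta\) do not depend on \(\epsilon\) or \(N\).

\begin{lemma}
\label{lem:pair}
There is \(\delta>0\) such that, if \(\epsilon\leq\delta/2\), there are \(n<n'\) in \([n_0,n_0+N]\) with \(\abs{a_n-a_{n'}}\leq2e^{-\delta N}\).
\end{lemma}

\begin{proof}
Let \(\beta_0=1/(8\#\Omega)\) and \(m=\lfloor\beta_0N\rfloor\), so that \(\#\Delta_m<N/2\). Define \(\delta\) by \(2(s+1)\delta=\beta_0\log(\theta/\rho)\) and let \(\eta=e^{-\delta N}\). By the pigeonhole principle it is enough to show that, for each \(n\in[n_0+d,n_0+N]\), the point \(a_n\) is within \(\eta\) of \(\Delta_m\cup\{a_{n-d},\ldots,a_{n-1}\}\).

Suppose that this fails for some \(n\), and let \(f=Q(\cL)\cL^{m-d}e_{n-m}\). This function is smooth outside \(\Delta_m\cup\{a_{n-d},\ldots,a_n\}\) and its jump at \(a_n\) is \(\pm W_n\). Each \(\cL^je_{n-m}\) is a sum over at most \((\#\Omega)^j\) inverse branches. So Lemma~\ref{lem:distortion} bounds the \(r\)th derivative of \(f\), outside this finite set, by \(C_rM^m\abs{W_{n-m}}\).

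Choose \(\chi\in\cC_c^\infty(0,1)\) with \(\int\chi=1\) and \(\int x^i\chi(x)\,dx=0\) for \(1\leq i<r\). Let
\[
    g(x)=\eta^{-1}\chi\bigl((x-a_n)/\eta\bigr)-\eta^{-1}\chi\bigl((a_n-x)/\eta\bigr).
\]
Taylor's formula on each side of \(a_n\) gives
\[
    \abs{W_n}\leq\Bigl\lvert\int gf\Bigr\rvert+C_r\eta^rM^m\abs{W_{n-m}}.
\]
The integral is at most \(C_r\eta^{-s-1}\rho^m\norm{e_{n-m}}_*\). Hence, by~\eqref{eq:record},
\[
    1\leq C_re^{\epsilon N}\bigl((\rho/\theta)^me^{(s+1)\delta N}+(M/\theta)^me^{-r\delta N}\bigr).
\]
For a large fixed \(r\), both terms in the bracket are \(O(e^{-\delta N})\). This is a contradiction for large \(N\).
\end{proof}

Fix such \(n<n'\). Let \(P\geq0\) be least with \(\omega_{n+P}\neq\omega_{n'+P}\). It exists because \(a_n\neq a_{n'}\) and \(T\) is expanding. A point of \(\Gamma\) lies between \(a_{n+P}\) and \(a_{n'+P}\), so
\[
    \dist(a_{n+P},\Gamma)\leq\abs{a_{n+P}-a_{n'+P}}\leq2M^Pe^{-\delta N}.
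\]
Since \(n\leq(K+1)N\), slow recurrence says that the left side is \(e^{-o(N+P)}\). Consequently
\begin{equation}
    \label{eq:separate}
    P\geq\frac{\delta N}{2\log M},\qquad \abs{a_{n+P}-a_{n'+P}}\geq e^{-\epsilon P}.
\end{equation}

\begin{lemma}
\label{lem:extend}
Every integer in \([n,n'+P]\) is a \(C_1\epsilon P\)-record.
\end{lemma}

\begin{proof}
On \([n,n'+P)\) the sequence \((\omega_j)\) has period \(n'-n\). So any block of at most \(N\) consecutive symbols in this range also occurs starting in \([n,n')\), and hence inside \([n_0,n_0+2N]\). By bounded distortion, \(\xi\) decreases by at most \(\epsilon N+C\leq2\epsilon N\) across such a block. Any subinterval of \([n,n'+P)\) is a union of at most \(P/N+2\) such blocks, and \(n\) is an \(\epsilon N\)-record. Every integer in \([n,n'+P]\) is therefore an \(\epsilon(2P+5N)\)-record. Now use~\eqref{eq:separate}.
\end{proof}

Fix \(\beta\in(0,1)\) such that \((M/\rho)^\beta\kappa^{1-\beta}<1\). Let \(m=\lfloor\beta P\rfloor\), \(t=n+P-m\) and \(t'=n'+P-m\). Let \(J\) be the interval between \(a_t\) and \(a_{t'}\), and set
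\[
    f=\frac{e_t}{W_t}-\frac{e_{t'}}{u_{t'}(a_t)}.
\]
By~\eqref{eq:record} and Lemma~\ref{lem:extend}, \(\norm{f}_*\leq Ce^{C_1\epsilon P}\). The words which define \(u_t\) and \(u_{t'}\) end with the same \(P-m\) symbols. So Lemma~\ref{lem:distortion} gives \(f=\pm u_t\one_J/W_t+O(\kappa^{P-m})\) in \(L^\infty\). The norm of \(\cL\) on \(L^\infty\) is at most \(M\). By~\eqref{eq:transport} and the choice of \(\beta\),
\[
    \cL^jf=\pm\frac{u_{t+j}}{W_t}\one_{T^jJ}+O(\rho^m)\quad\text{in \(L^\infty\), for }0\leq j\leq m.
\]

Fix \(k\) with \(d\kappa^k\leq1/2\) and let \(m_1=m-k\). The \(d\) intervals \(T^jJ\), \(m_1-d\leq j<m_1\), cover at most half of \(T^mJ\). By~\eqref{eq:separate}, \(T^mJ\) contains an interval \(I\) of length \(e^{-\epsilon P}/(2d+2)\) which misses all of them. Let \(\chi_I\geq0\) be a rescaled bump function on \(I\) with integral \(1\), and let \(g=\chi_IW_{t+m}/u_{t+m}\). Then \(\norm{g}_{L^1}\leq C\) and \(\norm{g}_{\cC^s}\leq Ce^{(s+1)\epsilon P}\). Also
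\[
    \int g\,\cL^mf=\pm\frac{W_{t+m}}{W_t}+O(\rho^m),\qquad
    \int g\,\cL^jf=O(\rho^m)\quad(m_1-d\leq j<m_1).
\]
Since \(t+m\) is a \(C_1\epsilon P\)-record, Lemma~\ref{lem:recurrence} yields
\[
    \theta^me^{-C_1\epsilon P}\leq\abs{W_{t+m}/W_t}\leq C\rho^me^{(C_1+s+1)\epsilon P}.
\]
As \(m=\lfloor\beta P\rfloor\), this is false when \(\epsilon\) is small and \(N\) is large. Part (a) of Theorem~\ref{thm:weak} is proved.

\subsection{Positive weights}

Now let \(\varphi>0\). By part (a) we may assume that \(\liminf_n\dist(a_n,\Gamma)=0\). Suppose, for a contradiction, that \(\rho<\theta<\theta_1<\Lunif(a)\). Then \(\varphi_j(a_k)\geq c\theta_1^j\) for all \(j,k\), where \(c\) denotes a positive constant. Lemma~\ref{lem:steps} gives
\begin{equation}
    \label{eq:uniform}
    \norm{e_n}_*\leq CW_n\quad\text{for all }n.
\end{equation}

Let \(\mathcal O=\{a_n:n\geq1\}\). Let \(Y\) consist of the one-sided points \(x^+\) such that \([x,x+\eta)\) meets \(\mathcal O\) for every \(\eta>0\), together with the \(x^-\) such that \((x-\eta,x]\) meets \(\mathcal O\) for every \(\eta>0\). Then \(TY\subseteq Y\) and, by continuity, \(\varphi_j\geq c\theta_1^j\) on \(Y\). By bounded distortion there is \(c'>0\) such that \(\varphi_j\geq c'\theta_1^j\) at every point which shares its first \(j\) symbols with a point of \(Y\).

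Fix \(\ell\) such that \(\kappa^{-\ell}\geq4\) and \(c'\theta_1^j\geq\theta^j\) for \(j\geq\ell\). Then fix \(\eta>0\), smaller than the length of each \(\omega\in\Omega\), such that for every \(b\in\partial\Omega\):
\begin{enumerate}
    \item[(i)] if the one-sided \(\eta\)-neighbourhood of \(b\) meets \(\mathcal O\), then \(b\in Y\);
    \item[(ii)] for \(j\leq\ell\), either \(T^jb\in\Gamma\) or \(\dist(T^jb,\Gamma)>\eta\).
\end{enumerate}

Choose \(n\) such that \(a_n\) is very close to \(\Gamma\). Let \(J\) be the open interval between \(a_n\) and the nearest point \(x\in\Gamma\), and write \(\abs{J}=e^{-N}\). Here \(N\) can be arbitrarily large. Set
\[
    f=u_n\one_J/W_n=\pm(e_n-u_n\one_{>x})/W_n.
\]
Then \(f\geq c\) on \(J\), and \(\norm{f}_*\leq C\) by \eqref{eq:star} and \eqref{eq:uniform}.

A \emph{chain} is a sequence \(J_0=J,J_1,\ldots,J_m\) in which \(J_{j+1}\) is a component of \(TJ_j\setminus\Gamma\). It is \emph{short} if \(\abs{TJ_j}<\eta\) for all \(j<m\). A time \(j\) is a \emph{cut} if \(j=0\) or \(TJ_{j-1}\) meets \(\Gamma\).

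\begin{lemma}
\label{lem:chain}
In a short chain, consecutive cuts are at least \(\ell\) apart, and \(\cL^mf\geq c\theta^m\) on \(J_m\).
\end{lemma}

\begin{proof}
We claim that both end points of each \(J_j\), seen from inside, belong to \(Y\). For \(J_0\) this follows from (i). If it holds for \(J_j\), it holds for \(TJ_j\). This interval contains at most one point of \(\Gamma\). If it contains one, then there are points of \(\mathcal O\) within \(\eta\) on both sides of that point, and (i) proves the claim for \(J_{j+1}\).

So at each cut the interval has an end point \(b\in\partial\Omega\cap Y\), and it follows the itinerary of \(b\) until the next cut. By (ii) this takes at least \(\ell\) steps. The weight collected in \(i\) steps between consecutive cuts is therefore at least \(\theta^i\). The weight collected in the \(i\) steps after the last cut is at least \(c'\theta^i\). This bounds from below the contribution of the chain to \(\cL^mf\). All other contributions are non-negative.
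\end{proof}

If we extend a short chain by always choosing the longer component, then in \(i\) steps we lose a factor of at most \(2\) at no more than \(1+i/\ell\) cuts. So, for as long as the chain stays short,
\begin{equation}
    \label{eq:growth}
    \abs{J_{j+i}}\geq\tfrac12\kappa^{-i/2}\abs{J_j}.
\end{equation}

Let \(m_1\) be the least time at which some chain has \(\abs{J_{m_1}}\geq N^{-2}\). For large \(N\) every chain is short up to this time. By \eqref{eq:growth} and the bound \(\abs{T'}\leq M\), we have \(cN\leq m_1\leq CN\). Take a chain with \(\abs{J_{m_1}}\geq N^{-2}\) and extend it by longer components until the first \(m\geq m_1\) with \(\abs{TJ_m}\geq\eta\). The resulting chain is short, \(\abs{J_m}\geq\eta/M\), and \(m-m_1\leq C\log N\).

For \(j<m_1\), the function \(\cL^jf\) vanishes outside the intervals which occur at time \(j\) in some chain. Each of these is shorter than \(N^{-2}\) and has an end point in \(\Delta_{m_1}\). So all these functions vanish outside the \(N^{-2}\)-neighbourhood of a set of at most \(CN\) points. Hence \(J_m\) contains an interval of length \(c/N\) on which they all vanish. Let \(g\geq0\) be a rescaled bump function on this interval with integral \(1\), so \(\norm{g}_{\cC^s}\leq CN^{s+1}\). Lemmas~\ref{lem:chain} and~\ref{lem:recurrence} give
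\[
    c\theta^m\leq\int g\,\cL^mf\leq CA^{m-m_1+1}N^{s+1}\rho^m\leq N^{C}\rho^m.
\]
Since \(m\geq cN\), this is false for large \(N\). Together with~\eqref{eq:R-ress}, this completes the proof of Theorem~\ref{thm:weak}.

\section{Example}
\label{sec:example}

In this section we construct the map of Theorem~\ref{thm:example}. It has one weakly expanding branch, which the orbit of \(a\) uses most of the time. That orbit passes through a sequence of stages, and the intervals which accompany it are extremely short. An interval which leaves a stage either enters the next one or is sent very near a strongly expanding fixed point. In the second case it stays there for much longer than it spent in all the stages so far.

\subsection{Kneading sequences}

We use the ordered alphabet
\[
    \tO<\tZ<\tA<\tL_0<\tR_0<\tL_1<\tR_1<\tI,
\]
with the subscripts of \(\tL\) and \(\tR\) read modulo \(2\). Sequences are ordered lexicographically and \(\sigma\) is the shift. Fix an integer \(N\geq2\) such that
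\begin{equation}
    \label{eq:N}
    (1-7/S)\,S^{-5/N}>1-8/S.
\end{equation}
Define words by \(v_0=\tA^N\), \(q_i=\tL_i\) and \(r_i=\tR_i\) for \(i=0,1\), and, for \(k\geq0\),
\begin{equation}
    \label{eq:words}
    \begin{aligned}
        p_k&=r_k\tO, & v_{k+1}&=(v_kq_k)^{n_k}v_kp_k,\\
        q_{k+2}&=q_kv_kp_kr_{k+1}\tI,\qquad & r_{k+2}&=p_kq_{k+1}\tZ\tI^{m_{k+2}}.
    \end{aligned}
\end{equation}
The exponents are defined in the order \(n_0,n_1,m_2,n_2,m_3,\ldots\) by
\[
    n_k=2^kN(\abs{p_k}+\abs{q_{k+1}}),\qquad m_{k+1}=kb_k,\qquad\text{where } b_k=3\abs{v_{k+1}}+\abs{q_{k+1}}.
\]
Since \(v_{k+1}\) contains \(\tI^{m_k}\), we have \(m_{k+1}\geq km_k\) for \(k\geq2\).

Let \(\sa=\lim_kv_k\), \(\sq_k=\lim_jq_{k+2j}\) and \(\sr_k=\lim_jr_{k+2j}\). The last two depend only on the parity of \(k\), so there are five sequences. For every \(k\),
\begin{equation}
    \label{eq:prefixes}
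    \begin{aligned}
        \sa&=(v_kq_k)^{n_k}v_kp_k\,q_{k+1}v_{k+1}\cdots,\\
        \sq_k&=q_kv_kp_kr_{k+1}\tI\,v_{k+2}\cdots,\\
        \sr_k&=p_kq_{k+1}\tZ\tI^{m_{k+2}}\tO\,q_{k+3}\cdots.
    \end{aligned}
\end{equation}
Call a sequence \emph{allowed} if each of its shifts \(y\), including the sequence itself, satisfies the following: \(y\geq\sa\) if \(y\) begins with \(\tA\); \(y\leq\sq_i\) if it begins with \(\tL_i\); and \(y\geq\sr_i\) if it begins with \(\tR_i\).

\begin{lemma}
\label{lem:allowed}
The five sequences are allowed.
\end{lemma}

\begin{proof}
Expand a long prefix by means of~\eqref{eq:words}. Each block \(v_k\) which appears is followed by \(q_k\tA\) or by \(p_k\). Consider an occurrence of \(\tA\), \(\tL_i\) or \(\tR_i\) other than the first letter of the sequence. If it is a non-initial letter of a block \(v_0\), the shift begins with \(\tA^j\tL_0\) or \(\tA^j\tR_0\), where \(j<N\), and so exceeds \(\sa\). Otherwise it is the first letter of a block in a non-initial position on the right side of~\eqref{eq:words}. The possibilities are listed below, and each gives the required inequality.
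\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
    \text{block}&\text{the shift begins with}&\text{compare with}\\ \hline
    v_k&(v_kq_k)^jv_k\tR_k,\ \ 0\leq j<n_k&\sa=(v_kq_k)^jv_k\tL_k\cdots\\
    q_k\text{ in }v_{k+1}&q_kv_k\tL_k\ \text{ or }\ q_kv_kp_k\tL_{k+1}&\sq_k=q_kv_kp_kr_{k+1}\tI\cdots\\
    &\text{or }\ q_kv_kp_kr_{k+1}\tO&\\
    q_{k+1}\text{ in }r_{k+2}&q_{k+1}\tZ&\sq_{k+1}=q_{k+1}\tA\cdots\\
    p_k&p_kq_{k+1}\tA\ \text{ or }\ p_k\tR_{k+1}&\sr_k=p_kq_{k+1}\tZ\cdots\\
    r_{k+1}\text{ in }q_{k+2}&r_{k+1}\tI&\sr_{k+1}=r_{k+1}\tO\cdots
\end{array}
\]
\end{proof}

\subsection{The map}

Let \(\lambda^{-1}=1-7/S\), \(\alpha=2/S\), \(\gamma_0=1-4/S\) and \(\gamma_1=1-2/S\). The subscript of \(\gamma\) is also read modulo \(2\). Given parameters \(t=(t_{\tA},t_{\tL_0},t_{\tL_1},t_{\tR_0},t_{\tR_1})\in[0,1]^5\), define maps of \([0,1]\) by
\[
    g_{\tO}(y)=\frac yS,\qquad g_{\tZ}(y)=\frac{1+y}S,\qquad g_{\tI}(y)=1-\frac{1-y}S,
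\]
\[
    g_{\tA}(y)=\alpha+\frac{(y-t_{\tA})_+}{\lambda},\quad
    g_{\tL_i}(y)=\gamma_i-\frac{(t_{\tL_i}-y)_+}{S},\quad
    g_{\tR_i}(y)=\gamma_i+\frac{(y-t_{\tR_i})_+}{S},
\]
where \(x_+=\max(x,0)\). These are non-decreasing contractions. Their images have disjoint interiors and are ordered like the alphabet. Hence
\[
    \pi(x_0x_1\cdots)=\lim_{n\to\infty}g_{x_0}\circ\cdots\circ g_{x_n}(0)
\]
is non-decreasing in the sequence and continuous in \(t\). By Brouwer's fixed point theorem we can choose \(t\) such that
\[
    t_{\tA}=\pi(\sigma\sa),\qquad t_{\tL_i}=\pi(\sigma\sq_i),\qquad t_{\tR_i}=\pi(\sigma\sr_i).
\]
Then \(\pi(\sa)=\alpha\) and \(\pi(\sq_i)=\pi(\sr_i)=\gamma_i\). The second letters of the five sequences show that \(t_{\tA}<1\) and \(t_{\tR_i}\leq1/S<\alpha\leq t_{\tL_i}\).

The \emph{cell} of a letter \(x\) is the interior of \(g_x([0,1])\), which is non-empty. On it we define \(T\) to be the inverse of the non-constant affine part of \(g_x\). On each gap between cells we let \(T\) be the increasing affine map onto \((0,1)\). The cells and the gaps form \(\Omega\). The slope is \(\lambda\in(1,S)\) on the cell \(\tA\) and \(S\) on the other cells. The map is expanding, and it is discontinuous at every interior point of \(\Gamma\).

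If \(x\) is allowed, monotonicity of \(\pi\) shows that \(\pi(\sigma x)\) lies in the closed interval where \(g_{x_0}\) is affine and non-constant. Consequently, if \(x\leq y\) are allowed and both begin with a word \(w\), then the interval \((\pi x,\pi y)\) passes through the cells listed in \(w\). It is mapped affinely by \(T^{\abs w}\) onto \((\pi\sigma^{\abs w}x,\pi\sigma^{\abs w}y)\).

For a prefix \(w\) of \(\sa\), \(\sq_k\) or \(\sr_k\) respectively, write
\[
    \alpha[w]=\pi(\sigma^{\abs w}\sa),\qquad
    \gamma_k^-[w]=\pi(\sigma^{\abs w}\sq_k),\qquad
    \gamma_k^+[w]=\pi(\sigma^{\abs w}\sr_k).
\]
Let \(q_k'\) be \(q_k\) without its last letter. For \(k\geq0\) and \(0\leq j<n_k\), with \(k\geq2\) in the case of \(V_k\), define
\[
\begin{aligned}
    X_k&=(\alpha,\ \gamma_k^-[q_k]), & Y_{k,j}&=(\alpha[(v_kq_k)^jv_k],\ \gamma_k),\\
    E_k&=(\gamma_k,\ \gamma_k^-[q_kv_k]), & F_k&=(\gamma_k^+[p_k],\ \gamma_{k+1}),\\
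    G_k&=(\gamma_{k+1},\ \gamma_k^-[q_kv_kp_k]),\qquad & H_k&=(\gamma_k^+[p_kq_{k+1}],\ \alpha),\\
    U_k&=(\gamma_k^+[r_k],\ 1/S), & V_k&=(1-1/S,\ \gamma_k^-[q_k']).
\end{aligned}
\]
We write \(D\xrightarrow{w}D'\) if \(D\) passes through the cells listed in \(w\) and \(T^{\abs w}D=D'\) up to finitely many points. A star denotes a union of elements of \(\Omega\).

\begin{lemma}
\label{lem:arrows}
All these intervals are non-empty, and
\[
\begin{aligned}
    X_k&\xrightarrow{v_k}Y_{k,0}\cup E_k, &
    Y_{k,j}&\xrightarrow{q_kv_k}Y_{k,j+1}\cup E_k\quad(j<n_k-1),\\
    E_k&\xrightarrow{p_k}F_k\cup G_k, &
    Y_{k,n_k-1}&\xrightarrow{q_kv_kp_k}Y_{k+1,0}\cup G_k,\\
    F_k&\xrightarrow{q_{k+1}}H_k\cup X_{k+1},\quad &
    G_k&\xrightarrow{r_{k+1}}U_{k+1}\cup V_{k+2}\cup\star,\\
    U_k&\xrightarrow{\tO}F_k\cup\star, &
    H_k&\xrightarrow{\tZ\tI^{m_{k+2}}}U_{k+2}\cup\star,\\
    V_k&\xrightarrow{\tI}X_k\cup\star. &&
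\end{aligned}
\]
We have \(\abs{U_k},\abs{V_k}\geq S^{-2}\). For \(k\geq1\), the intervals \(X_k\), \(Y_{k,j}\), \(E_k\), \(F_k\), \(G_k\) and \(H_k\) have length at most \(S^{-m_{k+1}}\).
\end{lemma}

\begin{proof}
As left end points, represent \(\alpha\), \(\gamma_k\) and \(1-1/S\) by \(\sa\), \(\sr_k\) and \(\tI\tO^\infty\). As right end points, represent \(\alpha\), \(\gamma_k\) and \(1/S\) by \(\tZ\tI^\infty\), \(\sq_k\) and \(\tO\tI^\infty\). By Lemma~\ref{lem:allowed}, the two sequences of each interval are allowed and in the right order. By~\eqref{eq:prefixes}, both begin with the word above the corresponding arrow. The letters which come next locate the ends of the image, and this gives the arrows. For example, the sequences of \(X_k\) begin with \(v_k\tL_k\) and \(v_k\tR_k\), so its image is cut at \(\gamma_k\) into \(Y_{k,0}\) and \(E_k\).

The images of \(G_k\), \(H_k\), \(U_k\) and \(V_k\) each contain one of the cells \(\tZ\), \(\tI\). This gives the bound for \(\abs{U_k}\) and \(\abs{V_k}\). Following the arrows backwards shows that no interval is empty.

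Let \(k\geq1\). The final runs of \(\tI\) give \(\abs{G_k},\abs{H_k}\leq S^{-m_{k+1}}\). Every word above an arrow contains a letter other than \(\tA\), and so expands by at least \(S\). Since \(T^{\abs{q_kv_k}}Y_{k,n_k-1}\subseteq E_k\), backward induction on \(j\) gives \(\abs{Y_{k,j}}\leq\abs{E_k}\). Then also \(\abs{X_k}\leq\abs{E_k}\). Therefore
\[
    \abs{F_k}\leq\frac{S^{-m_{k+1}}+\abs{E_{k+1}}}{S},\qquad
    \abs{E_k}\leq\frac{2S^{-m_{k+1}}+\abs{E_{k+1}}}{S}.
\]
Iterating the second inequality gives \(\abs{E_k}\leq S^{-m_{k+1}}\), and the rest follows.
\end{proof}

\begin{lemma}
\label{lem:rates}
The point \(a=\alpha^+\) is a non-trivial discontinuity. For \(\varphi=1/\abs{T'}\) it satisfies \(\Lunif(a)=1/S\) and \(\Linf(a)>1-8/S\).
\end{lemma}

\begin{proof}
Each \(X_k\) is non-empty and follows \(v_k\), so the itinerary of \(a\) is \(\sa\). This sequence contains infinitely many letters \(\tA\) and arbitrarily long runs of \(\tI\). So the orbit is infinite and \(\Lunif(a)=1/S\).

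Let \(\delta_k\) be the largest proportion of letters other than \(\tA\) in a non-empty prefix of \(v_k\). A prefix of \(v_{k+1}\) of length \(n\) meets at most \(n/\abs{v_k}\) of the blocks \(q_k\). It meets the block \(p_k\) only if \(n\geq n_k\). Hence
\[
    \delta_{k+1}\leq\delta_k+\frac{\abs{q_k}}{\abs{v_k}}+\frac{\abs{p_k}}{n_k}.
\]
Now \(\delta_0=0\), \(\abs{q_0}/\abs{v_0}=1/N\) and \(\abs{v_k}\geq n_{k-1}\). The choice of \(n_k\) therefore gives \(\delta_k\leq5/N\) for all \(k\). Thus \(\Linf(a)\geq\lambda^{-1}S^{-5/N}\), and we conclude by~\eqref{eq:N}.
\end{proof}

\section{Banach space for the example}
\label{sec:space}

Let \(T\) be the map just constructed and let \(\varphi=1/\abs{T'}\). Given \(p\in[1,\infty)\) and \(\rho>1/S\), fix \(\tau\in(0,1/p)\) such that \(\rho_0=S^{\tau-1}<\rho\).

Let \(\cD\) be the following indexed family of intervals, which we call \emph{atoms}:
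\begin{itemize}
    \item the elements of \(\Omega\);
    \item for \(1\leq j<N\), the part of the cell \(\tA\) to the right of \(\alpha[\tA^j]\);
    \item the intervals of Lemma~\ref{lem:arrows} and their intermediate images along the arrows.
\end{itemize}
Each atom \(D\) lies in an element of \(\Omega\), so \(\varphi\) has a constant value \(\varphi_D<1\) on it. Up to finitely many points, \(TD\) is a disjoint union of finitely many atoms. We call them the \emph{successors} of \(D\) and write \(D\to D'\). For the third kind of atom this is Lemma~\ref{lem:arrows}. For the others, note that the cell \(\tL_i\) maps onto \(X_i\cup\star\) and the cell \(\tR_i\) onto \(U_i\cup\star\). The cell \(\tA\) leads through the second kind of atom to \(Y_{0,0}\cup\star\).

An interval with index \(k\) and its intermediate images have \emph{stage} \(k\). A successor of an atom of stage \(k\) either belongs to \(\Omega\) or has stage at least \(k\). For \(k\geq1\), the images of \(G_k\) and \(H_k\) during their final runs of \(\tI\) are called \emph{fast}. The remaining atoms of stage \(k\), apart from \(U_k\) and \(V_k\), are called \emph{slow}.

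Adding the lengths of the words above the arrows shows that there are at most \(b_k\) slow atoms of stage \(k\). They form no cycle. For a slow atom \(D\), let \(h(D)\in[1,b_k]\) be the greatest number of terms in a sequence \(D\to D'\to\cdots\) of slow atoms of the same stage. With \(\epsilon_k=S^{-\tau m_{k+1}/2}\), define
\[
    \nu(D)=
    \begin{cases}
        \epsilon_k(2/\rho_0)^{h(D)}&\text{if \(D\) is slow, of stage \(k\)},\\
        \abs{D}^\tau&\text{if \(D\) is fast},\\
        \tfrac12\abs{D}^\tau&\text{if \(D\) is some \(U_k\) or \(V_k\)},\\
        1&\text{for the finitely many other atoms}.
    \end{cases}
\]

\begin{lemma}
\label{lem:weights}
There are \(c>0\) and a finite family \(\cD_0\), with \(\Omega\subseteq\cD_0\subseteq\cD\), such that:
\begin{enumerate}
    \item \(\nu(D)\geq c\abs{D}^\tau\) for every atom \(D\);
    \item \(\varphi_D\sum_{D\to D',\,D'\notin\cD_0}\nu(D')\leq\rho_0\,\nu(D)\) whenever \(D\notin\cD_0\);
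    \item \(\nu(D)\geq c\) whenever \(D\), or one of its successors, belongs to \(\cD_0\).
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(\cD_0\) consist of all atoms except those of stage at least \(k_0\), where \(k_0\) is large. Recall that \(m_{k+1}=kb_k\). By Lemma~\ref{lem:arrows}, a slow atom of stage \(k\geq k_0\) has length at most \(S^{b_k-m_{k+1}}\). Hence
\begin{equation}
    \label{eq:slow}
    \abs{D}^\tau\leq\epsilon_k\leq\nu(D)\leq\epsilon_k^{1/2}\leq\epsilon_{k-1}.
\end{equation}
This proves (1). An atom outside \(\cD_0\) with a successor in \(\cD_0\) has a successor in \(\Omega\). Its length is then bounded below, so (3) follows from (1).

For (2), first let \(D\) be slow, of stage \(k\). It has at most two successors, and each is of one of three kinds.
\begin{itemize}
    \item It is slow of stage \(k\), and then it has a smaller value of \(h\).
    \item It is slow of stage \(k+1\), and then \(\nu\leq\epsilon_k\) by~\eqref{eq:slow}.
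    \item It is the first atom of a fast run. Then its length is at most \(S^{-m_{k+1}}\), so again \(\nu\leq\epsilon_k\).
\end{itemize}
In each case \(\nu(D')\leq\frac12\rho_0\nu(D)\), as required.

Next let \(D\) be fast, so that \(\varphi_D=1/S\). Outside \(\Omega\) it has either one fast successor, or at most two successors of the form \(U_j\), \(V_j\). In both cases the sum in (2) is at most \(\abs{TD}^\tau=S^\tau\nu(D)\).

Finally, \(U_k\) and \(V_k\) have \(\nu\geq\frac12S^{-2\tau}\). The only successor of either outside \(\Omega\) is slow of stage \(k\), and so has \(\nu\leq\epsilon_k^{1/2}\). This suffices when \(k_0\) is large.
\end{proof}

Let \(r\geq1\) be an integer, and use the norm \(\norm{f}_{\cC^r}=\max_{j\leq r}\sup\abs{f^{(j)}}\). Let \(\widehat\fB\) be the Banach space of families \(f=(f_D)_{D\in\cD}\), with \(f_D\in\cC^r(\overline D)\), such that
\[
    \norm{f}=\sum_{D\in\cD}\nu(D)\norm{f_D}_{\cC^r}<\infty.
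\]
Define
\[
    (\widehat\cL f)_{D'}=\sum_{D\to D'}\varphi_D\,f_D\circ(T|_D)^{-1}\big|_{D'},\qquad
    \Pi f=\sum_{D\in\cD}f_D\one_D.
\]

\begin{lemma}
\label{lem:tower}
The operator \(\widehat\cL\) is bounded on \(\widehat\fB\). If \(r\) is large, its essential spectral radius is less than \(\rho\).
\end{lemma}

\begin{proof}
Write \(\widehat\cL=\widehat\cL_1+\widehat\cL_2\), where \(\widehat\cL_1\) contains the terms with both \(D\) and \(D'\) outside \(\cD_0\). Composition with an affine contraction does not increase the \(\cC^r\) norm. So Lemma~\ref{lem:weights}(2) gives \(\norm{\widehat\cL_1}\leq\rho_0\).

In \(\widehat\cL_2\) only finitely many \(D'\) occur, and every \(D\) which occurs has \(\nu(D)\geq c\). Hence \(\widehat\cL_2\) is bounded. Moreover the \(r\)th derivative of each component of \(\widehat\cL_2f\) is at most \(c^{-1}\kappa^r\norm{f}\), where \(\kappa=\sup1/\abs{T'}<1\).

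Let \(\mathcal Kf\) be obtained from \(\widehat\cL_2f\) by replacing each component with its Taylor polynomial of degree \(r-1\) at the left end point. The operator \(\mathcal K\) has finite rank. Since atoms have length at most \(1\), the \(\cC^r\) norm of each remainder is at most the supremum of its \(r\)th derivative. Therefore \(\norm{\widehat\cL-\mathcal K}\leq\rho_0+C\kappa^r\), with \(C\) independent of \(r\).
\end{proof}

Fix such an \(r\). By Lemma~\ref{lem:weights}(1),
\[
    \norm{\Pi f}_{L^p}\leq\sum_D\abs{D}^{1/p}\sup\abs{f_D}\leq c^{-1}\norm{f}.
\]
So \(\fB=\Pi\widehat\fB\), with the quotient norm, is a Banach space continuously embedded in \(L^p\). It contains \(\cC^\infty(\cI)\) because \(\Omega\subseteq\cD\). Since \(\cL\) is bounded on \(L^p\), we have \(\Pi\widehat\cL=\cL\Pi\), and so \(\cL\) is bounded on \(\fB\). Thus \(\fB\) is admissible, and Lemma~\ref{lem:quotient} gives \(\ress(\fB)\leq\rho\).

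As \(\rho>1/S\) was arbitrary, \eqref{eq:R-ress} gives \(\cR(T,\varphi)\leq1/S\). The opposite inequality follows from Lemma~\ref{lem:rates} and Theorem~\ref{thm:weak}(b). This completes the proof of Theorem~\ref{thm:example}.

\section{Background on essential spectrum}
\label{sec:background}

We use two standard facts about a bounded operator \(\cL\) (see~\cite{Nussbaum70}). Its essential spectral radius is \(\lim_n\inf_{\mathcal K}\norm{\cL^n-\mathcal K}^{1/n}\), where the infimum is over compact operators. For each larger \(\rho\) there is a finite rank projection \(P\), commuting with \(\cL\), such that \(\norm{\cL^n(1-P)}\leq C\rho^n\).

\begin{lemma}
\label{lem:poly}
If \(\rho\) exceeds the essential spectral radius of \(\cL\), there is a monic polynomial \(Q\) such that \(\norm{Q(\cL)\cL^n}\leq C\rho^n\) for all \(n\).
\end{lemma}

\begin{proof}
Take a monic polynomial which annihilates \(\cL\) on the range of \(P\).
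\end{proof}

\begin{lemma}
\label{lem:quotient}
Let \(\Pi:\widehat\fB\to\fB\) be a bounded surjection of Banach spaces, and let \(\widehat\cL\) and \(\cL\) be bounded operators with \(\Pi\widehat\cL=\cL\Pi\). Then the essential spectral radius of \(\cL\) is at most that of \(\widehat\cL\).
\end{lemma}

\begin{proof}
Take \(\rho\) and \(P\) as above for \(\widehat\cL\). Let \(P'\) be a bounded projection of \(\fB\) onto the finite dimensional space \(\Pi P\widehat\fB\). Each \(h\in\fB\) can be written as \(\Pi f\) with \(\norm{f}\leq C\norm{h}\). Then
\[
    (1-P')\cL^nh=(1-P')\Pi\widehat\cL^n(1-P)f,
\]
and so \(\norm{\cL^n-P'\cL^n}\leq C\rho^n\).
\end{proof}

\section{Distortion}
\label{sec:distortion}

This section contains the standard estimates used in Section~\ref{sec:weak}. Let \((T,\varphi)\) be smooth expanding and let \(\kappa\) be as in that section. Extend each inverse branch \((T|_\omega)^{-1}\) to a smooth map \(\psi_\omega:\bR\to\bR\) which is affine near \(\pm\infty\) and satisfies \(\abs{\psi_\omega'}\leq\kappa\). Extend \(\varphi|_\omega\) to \(\exp\phi_\omega\), where \(\phi_\omega\in\cC_c^\infty(\bR)\) is real if \(\varphi>0\). For a word \(w=\omega_0\cdots\omega_{n-1}\), set
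\[
    \Psi_k=\psi_{\omega_k}\circ\cdots\circ\psi_{\omega_{n-1}},\qquad
    u_w=\exp\sum_{k=0}^{n-1}\phi_{\omega_k}\circ\Psi_k.
\]
If \(x\) has itinerary \(w\), then \(\Psi_0(T^nx)=x\) and \(u_w(T^nx)=\varphi_n(x)\). Also \(u_{w\omega}=(u_w\exp\phi_\omega)\circ\psi_\omega\), which gives~\eqref{eq:transport}.

\begin{lemma}
\label{lem:distortion}
For each \(r\) there is \(C_r\) such that, for every word \(w\) and every \(x\in[0,1]\), the following hold on \([0,1]\):
\[
    \norm{\Psi_0'}_{\cC^r}\leq C_r,\qquad
    \norm{u_w/u_w(x)}_{\cC^r}\leq C_r,\qquad
    \norm{u_w(x)/u_w}_{\cC^r}\leq C_r.
\]
If \(w\) and \(w'\) end with the same \(j\) symbols, then
\[
    \sup_{[0,1]}\abs{u_w/u_w(x)-u_{w'}/u_{w'}(x)}\leq C\kappa^j.
\]
\end{lemma}

\begin{proof}
We claim that \(\abs{\Psi_k^{(r)}}\leq C_r\kappa^{n-k}\) on \(\bR\) for each \(r\geq1\). This is clear for \(r=1\). For larger \(r\), the chain rule writes \(\Psi_k^{(r)}\) as \((\psi_{\omega_k}'\circ\Psi_{k+1})\Psi_{k+1}^{(r)}\) plus terms which each contain at least two lower derivatives of \(\Psi_{k+1}\). By induction on \(r\),
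\[
    \abs{\Psi_k^{(r)}}\leq\kappa\abs{\Psi_{k+1}^{(r)}}+C_r\kappa^{2(n-k)},
\]
and the claim follows by summation.

Hence all derivatives of positive order of \(\sum_k\phi_{\omega_k}\circ\Psi_k\) are bounded, uniformly in \(w\). This gives the first three estimates. For the last, the final \(j\) terms of this sum are the same for \(w\) and \(w'\). The sum of the remaining terms has derivative \(O(\kappa^j)\).
\end{proof}

\end{document}
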